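\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\cyc}{\mathrm{cyc}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Tamagawa numbers and parity of Selmer ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahmed, Aribam and Shekhar used Iwasawa theory to compare the parities of the
$p$-Selmer ranks of two elliptic curves that are congruent modulo an odd prime
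$p$ of good reduction. We prove their formula by a single $p$-descent, counting
the primes whose Tamagawa number is divisible by $p$. The proof treats ordinary
and supersingular reduction together and needs none of their auxiliary
hypotheses. The same count gives their formulas for root numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $p$ is an odd prime, $F$ is a number field, and $\dim$ means
dimension over $\F_p$. For an elliptic curve $E/F$, write $s_p(E/F)$ for the
$\Z_p$-corank of
\[
\ker\Big(H^1(F,E[p^\infty])\longrightarrow\prod_v H^1(F_v,E)\Big).
\]

Consider elliptic curves $E_1,E_2$ over $\Q$ such that
\begin{equation}\tag{$*$}\label{hyp}
\text{both have good reduction at $p$, and $E_1[p]\cong E_2[p]$ as
$G_\Q$-modules.}
\end{equation}
Over $F$, let $N_i$ be the conductor of $E_i$ and $\overline N_i$ the
prime-to-$p$ conductor of $E_i[p]$. The primes of $F$ that divide
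$N_1/\overline N_1$ or $N_2/\overline N_2$ form a set $\Sigma_0$. Its subset
$S_{E_i}$ consists of the primes where $E_i$ is split multiplicative. Its subset
$T$ consists of the primes $v$ with $\mu_p\not\subset F_v$ where one curve is
multiplicative and the other is additive. Our purpose is to give a short proof
of the following statement.

\begin{theorem}\label{t1}
If $E_1$ and $E_2$ satisfy \eqref{hyp}, then for every number field $F$,
\[
s_p(E_1/F)+|S_{E_1}|\equiv s_p(E_2/F)+|S_{E_2}|+|T|\pmod 2 .
\]
\end{theorem}

This contains the main result of Ahmed, Aribam and Shekhar
\cite[Theorem 1.1]{AAS} and its supersingular counterpart
\cite[Theorem 1.2]{AAS}; see also Shekhar \cite{Sh} and Hatley \cite{Ha}. In
\cite{AAS}, $E_1[p]$ is assumed irreducible over $F$, and a Selmer group over the
cyclotomic $\Z_p$-extension $F_\cyc$ is assumed to have finite $p$-torsion. In
the supersingular case $p$ must also split completely in $F$. The
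generalizations in \cite{JMS} and \cite{GJS} likewise work over the cyclotomic
tower and keep the finiteness hypothesis.

We deduce Theorem \ref{t1} from a statement about one curve. Let $t(E/F)$ be the
number of primes $v\nmid p$ of $F$ at which the Tamagawa number $c_v(E)$ is
divisible by $p$. Let $R(E/F)\subset H^1(F,E[p])$ be the group of classes that
are unramified at every finite $v\nmid p$ and lie in the Kummer image of
$E(F_v)$ at every $v\mid p$.

\begin{theorem}\label{t2}
For every elliptic curve $E/F$,
\[
s_p(E/F)+t(E/F)\equiv\dim R(E/F)-\dim E(F)[p]\pmod 2 .
\]
\end{theorem}

The reason is that the mod $p$ Selmer group is obtained from $R(E/F)$ by changing
$t(E/F)$ local conditions, and each change moves the dimension by exactly one.
Under \eqref{hyp} the right-hand side is the same for both curves.

The count $t$ also governs the global and local root numbers $w(E/F)$ and
$w(E/F_v)$. For a finite prime $v\nmid p$, let $\tau^v_E$ be the $\Z_p$-corank of
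$\prod_{u\mid v}H^1(F_{\cyc,u},E[p^\infty])$. The next two statements are
\cite[Theorems 1.3 and 1.4]{AAS}.

\begin{theorem}\label{t3}
Under \eqref{hyp}, $w(E_1/F)/w(E_2/F)=(-1)^{|S_{E_1}|-|S_{E_2}|+|T|}$.
\end{theorem}

\begin{theorem}\label{t4}
Under \eqref{hyp}, for every finite prime $v\nmid p$ of $F$,
\[
w(E_1/F_v)/w(E_2/F_v)=(-1)^{\tau^v_{E_1}-\tau^v_{E_2}}.
\]
\end{theorem}

The closest earlier method is that of Mazur and Rubin \cite[Theorem 1.4]{MR},
who express the change of parity between two self-dual Selmer structures as a sum
of arithmetic local constants. For symplectic congruences, Nekov\'a\v r \cite{Ne}
identifies these constants with ratios of local root numbers, away from $p$ and
in special cases at $p$. Together with Theorem \ref{t3}, this already offers a
route to Theorem \ref{t1} without Iwasawa theory, so our contribution is the
shorter proof rather than the weaker hypotheses. That route converts local
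conditions into $\varepsilon$-factors and then $\varepsilon$-factors into
reduction types. Our proof of Theorem \ref{t1} uses neither conversion, nor the
theorem of Mazur and Rubin. The local conditions that we compare always share a
hyperplane, and so it is enough to know that a hyperbolic plane has just two
isotropic lines. Since duality is applied to one curve at a time, the two Weil
pairings are never compared.

The individual tools are known. Changing one local condition at a time is the
rank-lowering device of Kolyvagin's method and of level raising; see Gross and
Parson \cite{GP}. The comparison of Kummer images with unramified classes through
component groups, and the use of Raynaud's theorem at $p$, appear in \cite{GP}
and in \v Cesnavi\v cius \cite{Ce}; see also \cite{MR2}. In particular,
\cite[Theorem 1.1]{Ce} identifies the two mod $p$ Selmer groups when no Tamagawa
number is divisible by $p$. The passage from dimensions to coranks is as in
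\cite[Proposition 2.1]{MR}.

Section \ref{s2} contains the local computations. Theorems \ref{t1} and \ref{t2}
are proved in Section \ref{s3}, and Theorems \ref{t3} and \ref{t4} in Section
\ref{s4}. The classical results that we quote are stated where they are needed.
Nothing from the papers discussed above is assumed.

\section{Local conditions}\label{s2}

Fix a finite prime $v$ of $F$, put $K=F_v$, and let $E/F$ be an elliptic curve.
Call a subspace of a nondegenerate symmetric bilinear space \emph{Lagrangian} if
it equals its orthogonal complement. By Tate's local duality
\cite[I.2.3, I.3.4]{Mi}, cup product and the Weil pairing define a nondegenerate
symmetric form on $H^1(K,E[p])$, and the Kummer image $L_v(E)\cong E(K)/pE(K)$ is
Lagrangian.

\begin{lemma}[Primes above $p$]\label{lp}
Assume \eqref{hyp} and let $v\mid p$. Every $G_\Q$-isomorphism
$E_1[p]\to E_2[p]$ carries $L_v(E_1)$ onto $L_v(E_2)$.
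\end{lemma}

\begin{proof}
Let $\cE_i/\Z_p$ be the elliptic scheme extending $E_i$. For odd $p$, the generic
fibre functor is fully faithful on finite flat commutative group schemes of
$p$-power order over $\Z_p$ \cite[Corollaire 3.3.6]{Ra}. So the isomorphism
extends to $\cE_1[p]\cong\cE_2[p]$ over $\Z_p$, and then over $\mathcal O_K$ by
base change, however ramified $K$ is. Lang's theorem and Hensel's lemma give
$H^1_{\mathrm{fppf}}(\mathcal O_K,\cE_i)=0$. By the Kummer sequence, $L_v(E_i)$
is therefore the image of $H^1_{\mathrm{fppf}}(\mathcal O_K,\cE_i[p])$ in
$H^1(K,E_i[p])$.
\end{proof}

For the rest of this section $v\nmid p$. Let $q$ be the order of the residue
field, $I$ the inertia group, and $\Fr\in\Gal(K^\ur/K)$ the arithmetic Frobenius.
Let $E^0\subset E(K^\ur)$ be the group of points with nonsingular reduction, and
put $\Phi=E(K^\ur)/E^0$. We use the following textbook facts
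(\cite[VII.2]{Si1}, \cite[IV.9, V.3--V.5]{Si2}).
\begin{itemize}
\item The group $E^0$ is $p$-divisible, and $r=\dim E^0[p]$ is $2$, $1$ or $0$
for good, multiplicative or additive reduction respectively.
\item For good reduction $\Phi=0$, and for additive reduction $|\Phi|\le4$.
\item For multiplicative reduction $\Phi$ is cyclic, and $\Fr$ acts by $a$ on
$\Phi$ and by $aq$ on $E^0[p]$. Here $a=1$ in the split case and $a=-1$ otherwise.
\item The map $E(K)\to\Phi^{\Fr}$ is onto (by Lang and Hensel again), and
$c_v(E)=|\Phi^{\Fr}|$.
\end{itemize}
As $p$ is odd, in every case \emph{the group $\Phi[p^\infty]$ is cyclic and $\Fr$
acts on it by a sign}. Put $t_v(E)=1$ if this group is nonzero and the sign is
$+1$, and $t_v(E)=0$ otherwise. Then $t_v(E)=1$ exactly when $p\mid c_v(E)$, so
$t(E/F)=\sum_{v\nmid p}t_v(E)$.

\begin{lemma}[Primes away from $p$]\label{lu}
The unramified subspace $U_v=H^1(K^\ur/K,E[p]^I)$ of $H^1(K,E[p])$ is Lagrangian,
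and
\[
\dim L_v(E)/(L_v(E)\cap U_v)=t_v(E).
\]
\end{lemma}

\begin{proof}
The form vanishes on $U_v$, since there it factors through
$H^2(K^\ur/K,\mu_p)=0$. Moreover
\[
\dim U_v=\dim E[p]^I/(\Fr-1)E[p]^I=\dim E(K)[p]=\dim E(K)/pE(K),
\]
where the last equality holds because $E(K)$ has a uniquely $p$-divisible
subgroup of finite index. So $U_v$ has the same dimension as $L_v(E)$ and is
Lagrangian.

The Kummer class of $P\in E(K)$ is unramified if and only if $P$ vanishes in
$E(K^\ur)/pE(K^\ur)=\Phi/p\Phi$. Hence $L_v(E)/(L_v(E)\cap U_v)$ is isomorphic to
the image of $\Phi^{\Fr}$ in $\Phi/p\Phi$. This image is a line if $t_v(E)=1$ and
is zero otherwise.
\end{proof}

It remains to express $t$ through the sets in Theorem \ref{t1}. Since $E^0$ is
$p$-divisible, there is an exact sequence of $\Fr$-modules
\begin{equation}\label{seq}
0\longrightarrow E^0[p]\longrightarrow E[p]^I\longrightarrow\Phi[p]
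\longrightarrow0 .
\end{equation}
The conductor exponents of $E$ and $E[p]$ at $v$ have the same wild part, and
their tame parts are $2-r$ and $2-\dim E[p]^I$ \cite[IV.10]{Si2}. They therefore
differ by $\dim\Phi[p]$.

\begin{lemma}[Reduction types]\label{lt}
Under \eqref{hyp},
\[
t(E_1/F)+t(E_2/F)\equiv|S_{E_1}|+|S_{E_2}|+|T|\pmod2 .
\]
\end{lemma}

\begin{proof}
Use a subscript $i$ for the objects attached to $E_i$. By the preceding
paragraph, $\Sigma_0$ is the set of $v\nmid p$ where $\Phi_1[p]$ or $\Phi_2[p]$
is nonzero. Other primes contribute to neither side. Let $v\in\Sigma_0$, and by
symmetry assume $\Phi_2[p]\ne0$. Then $E_2$ has bad reduction, and \eqref{seq}
gives $r_1+\dim\Phi_1[p]=r_2+1$. This leaves four cases for $(E_1,E_2)$.

\emph{Good--multiplicative.} Here $t_v(E_1)=0$ and $v\notin S_{E_1}\cup T$, while
$t_v(E_2)=1$ if and only if $v\in S_{E_2}$.

\emph{Multiplicative--multiplicative.} Both $\Phi_i[p]$ are nonzero, so
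$t_v(E_i)=1$ if and only if $v\in S_{E_i}$. Also $v\notin T$.

\emph{Additive--additive.} By \eqref{seq}, $\Phi_1[p]\cong\Phi_2[p]$. So
$t_v(E_1)=t_v(E_2)$, and $v$ lies in none of the three sets.

\emph{Multiplicative--additive.} Here $\Phi_1[p]=0$, so $t_v(E_1)=0$. Also
$v\notin S_{E_2}$, and $p=3$ because $|\Phi_2|\le4$. By \eqref{seq},
$\Phi_2[3]\cong E_1^0[3]$, so $t_v(E_2)=1$ if and only if $a_1q\equiv1\pmod3$.
Now $a_1=1$ means $v\in S_{E_1}$, and $q\equiv-1\pmod 3$ means $v\in T$. Thus
$t_v(E_2)=1$ if and only if $v$ lies in exactly one of $S_{E_1}$ and $T$.

In each case $v$ contributes equally to the two sides modulo $2$.
\end{proof}

\section{$p$-Selmer rank}\label{s3}

\begin{lemma}[One step]\label{ls}
Let $X,Y,Z$ be Lagrangian subspaces of a nondegenerate symmetric bilinear space
of dimension $2n$ over $\F_p$. If $\dim(X\cap Y)=n-1$, then
\[
\dim(Z\cap X)-\dim(Z\cap Y)=\pm1 .
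\]
\end{lemma}

\begin{proof}
Write $W=X\cap Y$, $X=W+\F_px$ and $Y=W+\F_py$. Then $\langle x,y\rangle\ne0$,
because $y\notin X=X^\perp$. A vector in $\alpha x+\beta y+W$ pairs with itself
to $2\alpha\beta\langle x,y\rangle$, so every isotropic vector of $X+Y$ lies in
$X\cup Y$. A vector space is not a union of two proper subspaces, so
$Z\cap(X+Y)$ lies in $X$ or in $Y$, say in $X$. Then $Z\cap Y=Z\cap W$, whereas
$Z\cap X=Z\cap(X+Y)=(Z+W)^\perp$ has dimension
$2n-\dim(Z+W)=\dim(Z\cap W)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\Sigma$ consist of the infinite places, the primes above $p$ and the bad
primes of $E$. Let $F_\Sigma/F$ be the maximal extension unramified outside
$\Sigma$, and consider the map of finite groups
\[
\mathrm{loc}\colon H^1(F_\Sigma/F,E[p])\longrightarrow
\bigoplus_{v\in\Sigma}H^1(F_v,E[p]).
\]
The archimedean summands vanish since $p$ is odd, and we omit them. By
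Poitou--Tate duality \cite[I.4.10]{Mi}, the image $Z$ of $\mathrm{loc}$ is
Lagrangian for the sum of the local forms. Any subspace $X$ of the target
satisfies
\[
\dim\mathrm{loc}^{-1}(X)=\dim\ker(\mathrm{loc})+\dim(Z\cap X).
\]

By Lemma \ref{lu}, $L_v(E)=U_v$ whenever $t_v(E)=0$, in particular outside
$\Sigma$. So $R(E/F)$ and the mod $p$ Selmer group $\Sel^{(p)}(E/F)$ are the
preimages of the Lagrangians
\[
\bigoplus_{v\mid p}L_v(E)\oplus\bigoplus_{v\in\Sigma,\ v\nmid p}U_v
\qquad\text{and}\qquad\bigoplus_{v\in\Sigma}L_v(E)
\]
respectively. Pass from the first to the second by replacing $U_v$ with $L_v(E)$,
one prime at a time, at the $t(E/F)$ primes with $t_v(E)=1$. By Lemmas \ref{lu}
and \ref{ls}, each replacement changes the dimension of the preimage by $\pm1$.
Hence
\[
\dim\Sel^{(p)}(E/F)\equiv\dim R(E/F)+t(E/F)\pmod2 .
\]

On the other hand, the descent sequence gives
\[
\dim\Sel^{(p)}(E/F)=\operatorname{rank}E(F)+\dim E(F)[p]+\dim\Sha(E/F)[p].
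\]
The quotient of $\Sha(E/F)[p^\infty]$ by its maximal divisible subgroup is finite
and carries a nondegenerate alternating pairing \cite{Ca}. So $\dim\Sha(E/F)[p]$
has the parity of the corank of $\Sha(E/F)[p^\infty]$, which is
$s_p(E/F)-\operatorname{rank}E(F)$. Thus
$\dim\Sel^{(p)}(E/F)\equiv s_p(E/F)+\dim E(F)[p]\pmod 2$, and the theorem
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
A $G_\Q$-isomorphism $E_1[p]\cong E_2[p]$ identifies $E_1(F)[p]$ with
$E_2(F)[p]$. It preserves unramified classes, so by Lemma \ref{lp} it also
identifies $R(E_1/F)$ with $R(E_2/F)$. Theorem \ref{t2} gives
\[
s_p(E_1/F)+t(E_1/F)\equiv s_p(E_2/F)+t(E_2/F)\pmod2 ,
\]
and Lemma \ref{lt} turns this into the required congruence.
\end{proof}

\section{Root numbers}\label{s4}

We return to the notation of Section \ref{s2}, with $v\nmid p$. The one further
input is Deligne's congruence for modified local constants
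\cite[(5.1) and Th\'eor\`eme 6.5]{De}, which serves the same purpose in
\cite{AAS} and \cite{Ne}. For an elliptic curve it says that the $p$-adic unit
\[
\varepsilon_0(E)=w(E/K)\det\big(-\Fr^{-1}\mid(T_pE)^I\big)
\]
depends, modulo $p$, only on the $G_K$-module $E[p]$.

\begin{lemma}[Local root number]\label{lw}
The sign $(-1)^{t_v(E)}w(E/K)$ depends only on the $G_K$-module $E[p]$.
\end{lemma}

\begin{proof}
Since $\Phi$ is finite and $E^0$ is $p$-divisible, the reduction of
$(T_pE)^I=T_p(E^0)$ modulo $p$ is $E^0[p]$. By the definition of $t_v$, we have
$\det(-\Fr^{-1}\mid\Phi[p])=(-1)^{t_v(E)}$. Taking determinants in \eqref{seq}
gives
\[
\varepsilon_0(E)\equiv(-1)^{t_v(E)}w(E/K)\det\big(-\Fr^{-1}\mid E[p]^I\big)
\pmod p .
\]
So $E[p]$ determines the sign modulo $p$, which suffices because $p$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Both curves have local root number $-1$ at the infinite places and $+1$ at the
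primes above $p$, where the reduction is good. Multiplying over the other primes,
Lemma \ref{lw} gives $w(E_1/F)/w(E_2/F)=(-1)^{t(E_1/F)+t(E_2/F)}$. Now apply
Lemma \ref{lt}.
\end{proof}

Let $K_\infty$ be the unramified $\Z_p$-extension of $K$, and let $\sigma_v(E)$
be the $\Z_p$-corank of $H^1(K_\infty,E[p^\infty])$.

\begin{lemma}[Local Iwasawa invariant]\label{li}
We have $\sigma_v(E)+t_v(E)=\dim H^1(K_\infty,E[p])$.
\end{lemma}

\begin{proof}
The group $\Delta=\Gal(K^\ur/K_\infty)$ has order prime to $p$. So
$H^1(K_\infty,E[p])$ embeds in $H^1(I,E[p])$ and is finite. With
$A=E(K_\infty)[p^\infty]$, there is an exact sequence
\[
0\longrightarrow A/pA\longrightarrow H^1(K_\infty,E[p])\longrightarrow
H^1(K_\infty,E[p^\infty])[p]\longrightarrow0 .
\]
Like $I$, the group $G_{K_\infty}$ has $p$-cohomological dimension $1$. Hence
$H^1(K_\infty,E[p^\infty])$ is divisible, and the last term has dimension
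$\sigma_v(E)$.

Taking $\Delta$-invariants is exact on discrete $p$-primary modules. Applied to
\[
0\longrightarrow E^0[p^\infty]\longrightarrow E[p^\infty]^I\longrightarrow
\Phi[p^\infty]\longrightarrow0,
\]
this shows that $A$ has a divisible subgroup with quotient
$\Phi[p^\infty]^\Delta$. As $\Fr$ acts on $\Phi[p^\infty]$ by a sign and
$K_\infty/K$ has no quadratic subextension, that quotient equals
$\Phi[p^\infty]^{\Fr}$. Therefore $\dim A/pA=t_v(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
The number of primes $u\mid v$ of $F_\cyc$ is a power of $p$, and each
$F_{\cyc,u}$ is $K_\infty$. So $\tau^v_{E_i}\equiv\sigma_v(E_i)\pmod2$. Lemma
\ref{li} gives $\sigma_v(E_1)-\sigma_v(E_2)=t_v(E_2)-t_v(E_1)$, and Lemma
\ref{lw} finishes the proof.
\end{proof}

Theorems \ref{t1} and \ref{t3} together give the following.

\begin{corollary}
Under \eqref{hyp}, the $p$-parity conjecture $w(E/F)=(-1)^{s_p(E/F)}$ holds for
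$E=E_1$ if and only if it holds for $E=E_2$.
\end{corollary}

\end{document}
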